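\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\scZ}{\mathscr Z}
\newcommand{\scL}{\mathscr L}
\newcommand{\scR}{\mathscr R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\lv}{\mathsf v}
\newcommand{\lf}{\mathsf f}
\newcommand{\lu}{\mathsf u}
\newcommand{\lb}{\mathsf b}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Schnyder woods on 3-connected maps and LQG]{Schnyder woods on 3-connected planar maps and Liouville quantum gravity}
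\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Sun and Watson proved that the three trees of a uniform Schnyder wood on a triangulation converge, in the mating-of-trees sense, to three SLE$_{16}$ curves on a Liouville quantum gravity (LQG) sphere with parameter $1$. We determine the joint limit for Schnyder woods on general 3-connected planar maps, with prescribed numbers of edges of each type. It is a $\gamma$-LQG sphere with three space-filling SLE$_{16/\gamma^2}$ curves from one imaginary geometry. The parameter $\gamma$, the three angles and all normalizing constants are explicit functions of the edge proportions, and every $\gamma\in(0,1]$ occurs. For a uniform wood with a given number of edges, $\cos(\pi\gamma^2/4)=22/27$. We also obtain the limit of Felsner's convex grid embedding at typical vertices.
\end{abstract}

\maketitle

\section{Introduction}

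A \emph{Schnyder wood} covers the edges of a planar map by three spanning trees that obey a local rule at every vertex. Schnyder \cite{Schnyder} introduced these structures on triangulations and used them to draw planar graphs on a small grid. Felsner \cite{Felsner01} extended the structures and the drawing algorithm to all 3-connected planar maps, by allowing an edge to belong to two of the trees.

Li, Sun and Watson \cite{LSW} found the joint scaling limit of the three trees for triangulations. In this paper we find it in Felsner's generality (Theorem~\ref{thm:main}). The limit varies in a three-parameter family, of which the triangulation limit is one extreme point. For triangulations each tree is encoded by a random walk, so that only their coupling is in question. We know of no such encoding of the trees in general. We realize all three trees and their duals as coalescing flows driven by one auxiliary walk, and recover their contour functions from these flows.

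\subsection{Woods on 3-connected maps}

Throughout, $\{i,j,k\}=\{1,2,3\}$ when these letters denote colors. Let $M$ be a simple 3-connected planar map whose outer face is a triangle $a_1a_2a_3$, listed counterclockwise. Attach to $a_i$ an outgoing half-edge of color $i$ in the outer face. A \textbf{Schnyder wood} on $M$ gives each edge either one colored direction, or both directions with different colors, subject to three rules.
\begin{enumerate}
\item Each vertex has one outgoing edge of each color, in the counterclockwise order $1,2,3$.
\item Edges entering a vertex in color $i$ lie in the closed sector between the outgoing edges of colors $j$ and $k$ which avoids the outgoing edge of color $i$.
\item No inner face is bounded by a directed cycle of one color.
\end{enumerate}
The edges of color $i$ form a spanning tree $\cT_i$ directed towards $a_i$, and the three paths from a vertex to $a_1,a_2,a_3$ meet only at that vertex \cite{Felsner01}. Let $\cT_i^*$ be the dual spanning tree, rooted at the outer face.

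Let $n$ be the number of inner vertices, and let $B_i$ be the number of two-way inner edges with colors $j$ and $k$. There are then $n-B_j-B_k$ one-way edges of color $i$, and $2n+1-B_1-B_2-B_3$ inner faces. We write $\cS(n;B)$ for the set of pairs (map, wood) with these numbers. Triangulations correspond to $B=(0,0,0)$.

Walk clockwise around $\cT_i$, starting from the half-edge at $a_i$, and list the inner corners of $M$ in the order visited, with indices $0,\dots,N$. Let $R^i_m$ be the height in $\cT_i$ of the vertex of the $m$th corner, and $L^i_m$ the height in $\cT_i^*$ of its face. This is Mullin's encoding \cite{Mullin} of $(M,\cT_i)$.

\subsection{SLE, LQG and mating of trees}

Fix $\gamma\in(0,1]$, and set
\[
\omega=\pi\gamma^2/4,\qquad \lambda=1-\gamma^2/4 .
\]
Let $\mu$ be the area measure of a unit-area $\gamma$-LQG sphere \cite{DMS}. Independently, sample a whole-plane imaginary geometry with $\kappa=\gamma^2$ \cite{IG4}. For each angle $\theta$, measured counterclockwise, it provides a \emph{flow line} from almost every point to $\infty$. It also provides a space-filling SLE$_{16/\gamma^2}$, the \emph{Peano curve of angle $\theta$}. When this curve reaches a typical point, the left and right boundaries of its past are the flow lines of angles $\theta+\pi/2$ and $\theta-\pi/2$ from that point.

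Parametrize a Peano curve by $\mu$. The quantum lengths of the two boundaries then form a unit-time Brownian excursion in the quadrant with correlation $-\cos\omega$ \cite{DMS,GHMS,MS}. We normalize lengths so that the underlying Brownian motion has unit variances.

\subsection{The scaling limit}

Let $\beta_1,\beta_2,\beta_3\ge0$ satisfy $\beta_j+\beta_k<1$ for all $j\ne k$. Put
\[
F=2-\beta_1-\beta_2-\beta_3,\qquad e_i=\frac{1-\beta_i}{\sqrt F},\qquad t_i=e_j+e_k,\qquad y_i=1-t_ie_i .
\]
Define $\gamma$, angles $\Theta_i\in(0,\pi)$ and constants $s_i>0$ by
\begin{gather}
2\cos\frac{\pi\gamma^2}4=t_1+t_2+t_3-t_1t_2t_3,\label{eq:gamma}\\
\frac{\sin(\lambda\Theta_i)}{\sin(\lambda(\pi-\Theta_i))}=\frac{e_i(1+y_i)}{1-e_je_k},\qquad
s_i^2=\frac{2}{F\,(e_je_k-y_jy_k)} .\label{eq:angles}
\end{gather}
The proof will show that these definitions make sense and that $\Theta_1+\Theta_2+\Theta_3=2\pi$. Choose $\theta_1,\theta_2,\theta_3$ with $\theta_2-\theta_1=\Theta_3$ and $\theta_3-\theta_2=\Theta_1$. Let $\eta^i$ be the Peano curve whose right boundaries have angle $\theta_i$, and let $\scZ^i=(\scL^i,\scR^i)$ be its excursion.

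\begin{theorem}\label{thm:main}
Suppose that $B(n)/n\to\beta$, where $\beta_j+\beta_k<1$ for all $j\neq k$. For a uniform element of $\cS(n;B(n))$,
\[
\left(\frac{L^i_{\lfloor Nt\rfloor}}{F^{3/2}s_i\sqrt n},\ \frac{R^i_{\lfloor Nt\rfloor}}{s_i\sqrt n}\right)_{t\in[0,1]}\longrightarrow\ \scZ^i
\]
in law for the uniform topology, jointly for $i=1,2,3$.
\end{theorem}

Since $B_j+B_k\le n$ always holds, the only proportions left out are those for which some type of one-way edge has density zero.

For $B(n)=0$ we get $\gamma=1$, $\Theta_i=2\pi/3$ and $s_i=\sqrt2$. This is the three-tree theorem of \cite{LSW}, up to conventions: their clock ticks once per edge, and their dual height counts the crossed edges of one color only. For $\beta=(0,0,b)$ we get $\tan^2(\pi\gamma^2/4)=1-b$, so every $\gamma\in(0,1]$ occurs. No larger value does. Indeed, the mean $t$ of the $t_i$ is $2(1+F)/(3\sqrt F)\in[4/3,\sqrt2]$, so the right side of \eqref{eq:gamma} is at least $3t-t^3\ge\sqrt2$.

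\begin{corollary}\label{cor:uniform}
The conclusion of Theorem~\ref{thm:main} holds with $\Theta_1=\Theta_2=\Theta_3=2\pi/3$ in the following two cases.
\begin{enumerate}
\item[(a)] The wood is uniform among those with a given number of edges, which tends to infinity. Then $\beta_i=1/3$ and $\cos(\pi\gamma^2/4)=22/27$.
\item[(b)] The wood is uniform among those with $n$ inner vertices and a given number $(F+o(1))n$ of faces, where $1/2<F\le2$. Then $\beta_i=(2-F)/3$ and
\[
\gamma^2=4-\frac{12}\pi\arccos\frac{1+F}{3\sqrt F}.
\]
\end{enumerate}
\end{corollary}

\subsection{The convex embedding and its continuum limit}

The three paths from a vertex $v$ cut $M$ into three regions. Let $x_i(v)$ be the proportion of inner faces in the region adjacent to the edge $a_ja_k$. Using $x(v)=(x_1(v),x_2(v),x_3(v))$ as barycentric coordinates gives a straight-line drawing of $M$ with convex faces \cite{Felsner01}. In the continuum, let $x_i(z)$ be the $\mu$-area of the sector of angle $\Theta_i$ between the flow lines from $z$ of angles $\theta_j$ and $\theta_k$.

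\begin{theorem}\label{thm:embed}
In the setting of Theorem~\ref{thm:main}, let $v_1,\dots,v_m$ be independent uniform vertices. Jointly with the convergence in that theorem, $(x(v_l))_{l\le m}$ converges in law to $(x(z_l))_{l\le m}$, where the $z_l$ are independent samples from $\mu$. In particular $\E[x_i(v_1)]\to\Theta_i/2\pi$.
\end{theorem}

\subsection{Relation to other models and works}

\subsubsection*{Triangulations}
The case $B=0$ of both theorems is due to \cite{LSW}. Borga and Lin \cite{BL} later found the three-dimensional permuton limit in that case. Like \cite{LSW}, we prove convergence in the mating-of-trees sense. We do not address conformal embeddings, for which see \cite{HY} in the case of tree-weighted maps.

\subsubsection*{Schnyder labelings}
Our encoding is that of Fusy, Narmanli and Schaeffer \cite{FNS}, which rests on the bijection of Kenyon, Miller, Sheffield and Wilson \cite{KMSW}. The number $22/27$ appears in \cite{FNS}, in a conjecture on the counting exponent. We add to their encoding a grouping into independent steps and a description of the six trees.

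\subsubsection*{Coalescent walks}
Following one tree inside the exploration of another goes back to Gwynne, Holden and Sun \cite{GHS}. We use the formulation by stochastic differential equations, and the transfer to finite volume by absolute continuity, developed by Borga and Maazoun \cite{BM} and Borga \cite{Borga,Borga2}. The explicit angles and constants rely on formulas of Ang, Sun and Yu \cite{ASY}.

\subsubsection*{Walks in cones}
The theorems of \cite{DW,DuW} concern a fixed step law. Our step law varies with $n$ and we condition on three further coordinates, so we prove the estimates that we need directly.

\subsection{Outline}
Section~\ref{sec:walk} describes the encoding and the six trees. Section~\ref{sec:one} treats the encoding walk, with one proof deferred to Appendix~\ref{app}. Section~\ref{sec:cont} collects the continuum results that we quote. Section~\ref{sec:joint} proves the theorems.

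\section{Schnyder woods and 2D random walks}\label{sec:walk}

\subsection{From a wood to a bipolar orientation}

Let $Q$ be the angular map of $M$. Its white vertices are the vertices of $M$. Its black vertices are the inner faces of $M$ and three points $f_1,f_2,f_3$ of the outer face. Its edges are the inner corners of $M$, together with edges from $f_i$ to $a_j$ and $a_k$. Each bounded face of $Q$ is a quadrangle whose diagonals are an edge of $M$ and its dual. We let $\cT_i^*$ end at $f_i$.

Give label $i$ to the corners in the sector of rule (2). The following facts are from \cite{Felsner01,Felsner03}. The labels determine the wood. They are characterized by two conditions: corners at $a_i$ have label $i$, and around every inner vertex of $Q$ the labels form three nonempty intervals $1,2,3$ in counterclockwise order. The edge of $\cT_i$ or $\cT_i^*$ that leaves such a vertex lies between its intervals $j$ and $k$. Finally, each quadrangle has one repeated label $i$, on two edges with a common end. If that end is white, the edge of $M$ in the quadrangle is one-way of color $i$. If it is black, the edge is two-way with colors $j,k$.

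Draw $a_1$ at the bottom, $a_2$ at the top and $a_3$ on the left, and delete $a_3,f_1,f_2,f_3$. Orient the edges of label $1$ from white to black and those of label $2$ from black to white. Call the edges of label $3$ \emph{transversal}. Let $r$ be the number of inner neighbors of $a_3$. Up to a reflection and the names of the colors, the next statement is the restriction to outer triangles of the bijection with $S$-transverse bipolar orientations.

\begin{proposition}[{\cite[Section 2.3]{FNS}}]\label{prop:FNS}
The oriented edges form a plane bipolar orientation $\cO$ from $a_1$ to $a_2$, with left boundary of length $2r+2$ and right boundary of length $2$. In each inner face of $\cO$, the transversal edges join white interior vertices of the left side to black interior vertices of the right side. They meet all such vertices, there is at least one of them, and they cut the face into quadrangles. Every bipartite bipolar orientation decorated in this way, with white poles and $r\geq1$, comes from exactly one wood.
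\end{proposition}

\subsection{From a bipolar orientation to a lattice walk}

The exploration of \cite{KMSW} sweeps $\cO$ from left to right. It maintains a \emph{frontier}, which is a directed path from $a_1$ to $a_2$ with one \emph{active} edge. Initially the frontier is the left boundary and its lowest edge is active. There are two kinds of moves. A slide makes the next edge of the frontier active. A face move attaches a face on the right of the frontier, with the active edge at the top of its left side, and makes the bottom edge of its right side active. Bipolar orientations are in bijection with the sequences of moves that never run off the frontier and end at its top edge.

We reveal each face one quadrangle at a time, from top to bottom. Its transversal edges then become active in turn, directed from white to black. The \emph{state} is the label of the active edge. Let $L$ count the white frontier vertices from the head of the active edge upwards, and $R$ those from its tail downwards. There are eight moves, which we call \emph{letters}. The last column of the table is used in Section~\ref{sec:one}.
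\[
\begin{array}{c|c|l|c|c}
\text{letter}&\text{state}&\text{move}&(\Delta L,\Delta R)&\text{weight}\\\hline
\lv&2\to1&\text{slide past a white vertex}&(-1,1)&1\\
\lf&1\to2&\text{slide past a black vertex}&(0,0)&F\\
\lu_2&2\to3&\text{top quadrangle, white top}&(0,0)&U_2\\
\lb_1&1\to3&\text{top quadrangle, black top}&(1,0)&\beta_1\\
\lu_3&3\to3&\text{middle quadrangle, two right edges}&(1,0)&U_3\\
\lb_3&3\to3&\text{middle quadrangle, two left edges}&(0,-1)&\beta_3\\
\lu_1&3\to1&\text{bottom quadrangle, white bottom}&(0,-1)&U_1\\
\lb_2&3\to2&\text{bottom quadrangle, black bottom}&(1,-1)&\beta_2
\end{array}
\]
By the rule on repeated labels, $\lu_i$ reveals a one-way edge of color $i$, and $\lb_i$ reveals an edge counted by $B_i$.

Append a final $\lv$ to the word, and cut after each $\lv$. This gives \emph{blocks} $G_1,\dots,G_{n+1}$, each starting and ending in state $1$. Write $|G|$ for the number of letters in $G$. Each inner corner not at $a_3$ is active exactly once, and we assign it to the block of the next letter. Let $S_k$ be the value of $(L,R)$ after $k$ blocks, which we call \emph{time} $k$.

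\begin{lemma}\label{lem:bij}
Let $\cK=\{L\ge1,\ R\ge2\}$. For $n\geq1$, the set $\cS(n;B)$ is in bijection with the tuples $(r,G_1,\dots,G_{n+1})$ that contain $B_i$ letters $\lb_i$ and satisfy
\begin{equation}\label{eq:En}
S_0=(r+1,1),\qquad S_1,\dots,S_n\in\cK,\qquad S_{n+1}=(0,2).
\end{equation}
\end{lemma}

\begin{proof}
A word is admissible exactly when $L,R\ge1$ until the final $\lv$, and $L=R=1$ just before it. Within a block, $L$ does not decrease and $R$ does not increase before the last letter. So admissibility is equivalent to \eqref{eq:En}. It forces $r\ge1$, and Proposition~\ref{prop:FNS} applies.
\end{proof}

\subsection{The six trees as particles}

The \emph{right face} of a vertex is the face of $\cO$ that has it in the interior of its left side. The \emph{left face} is defined symmetrically. By the rule on intervals, the edges of $\cT_1,\cT_2,\cT_3^*$ leaving a vertex lie in its right face. We call these trees \emph{forward}. The edges of the \emph{backward} trees $\cT_1^*,\cT_2^*,\cT_3$ lie in the left face.

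Put a particle at a frontier vertex. When a face move covers that vertex, the particle follows a given forward tree until it is back on the frontier. Counting the top and bottom of a face as part of both sides, the rules are as follows.
\begin{itemize}
\item In $\cT_1$ it descends the left side and stops at the lowest white vertex of the right side.
\item In $\cT_2$ it climbs the left side and stops at the highest white vertex of the right side.
\item In $\cT_3^*$ it crosses one quadrangle, to a black interior vertex of the right side.
\end{itemize}
Backward particles move when the faces are removed in reverse order. Their rules are obtained by a half-turn that exchanges black and white. All six rules also make sense for a two-sided infinite word, with an infinite frontier.

At integer times, number the frontier vertices of the particle's color upwards, giving $1,2,\dots$ to those from the head onwards and $0,-1,\dots$ to the others. Let $\xi_k$ be the number of the particle's vertex after $k$ blocks. For a backward particle we read the blocks in reverse order and change the signs of $\Delta L$ and $\Delta R$. All six particles have the following properties.
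\begin{enumerate}
\item[(P1)] We have $\xi_k=\Phi(\xi_{k-1},G_k)$, with $\Phi$ nondecreasing in its first argument. The particle traverses at most $|G_k|$ edges during $G_k$. Call step $k$ \emph{close} if $|\xi_{k-1}|\le|G_k|$. In a step that is not close, the particle stays at its vertex, and $\xi$ changes by $\Delta L$ if it is positive and by $-\Delta R$ otherwise.
\item[(P2)] There is a position $o$ such that, for each $m\ge1$, some sequence of blocks without letters $\lb_i$ sends every position in $[-m,m]$ to $o$, each through at least one edge.
\item[(P3)] Repeating the block $\lf\lv$ sends $\xi$ monotonically to infinity in one direction.
\end{enumerate}
Only (P2) needs comment. For forward particles use $(\lf\lv)^m\lf(\lu_2\lu_1\lf)^{3m}\lv$. It slides past all the particles and then covers them one after another, and the rules above gather them at one vertex. For backward particles use $\lf\lu_2\lu_3^{3m}\lu_1(\lf\lv)^{m+1}$, read from the right. It places all the particles on the right side of one face whose left side has four edges, and then removes that face.

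Every corner starts a particle in each tree, at its end of the appropriate color. The position of this particle at the end of the corner's block depends only on that block. The height of the corner in the tree equals the total number of edges that its particle traverses, up to an error of at most $r+1$.

Consider a simple curve $\Gamma$ that follows a backward path in reverse and then a forward path. We suppose that the two paths issue from the two ends of a corner $\fc$, or both from its white end. We orient $\Gamma$ from its backward part to its forward part.

\begin{lemma}\label{lem:side}
At an integer time after the block of $\fc$, the active edge is on the right of $\Gamma$ if and only if the forward particle has $\xi>0$. If the next step is not close, then all corners of the next block lie on the same side as that edge. The same holds at earlier times with the backward particle, for active edges other than $\fc$.
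\end{lemma}

\begin{proof}
The part of $\Gamma$ before the particle lies in the closed region already swept. The rest lies in the closed region not yet swept. So, although $\Gamma$ may touch the frontier elsewhere, it crosses it only at the particle (or ends there), and it does so from left to right. The frontier below the particle is therefore on the right of $\Gamma$, and the frontier above is on its left. The curve enters no new face as long as the particle is not covered. The backward case is symmetric.
\end{proof}

When the two paths are those of $\cT_i^*$ and $\cT_i$, they separate the corners that precede $\fc$ in the contour of $\cT_i$ from those that follow it. The former lie on the right of the curve directed from $f_i$ to $a_i$.

\section{Convergence of the encoding walk}\label{sec:one}

Set
\[
U_i=1-\beta_j-\beta_k,\qquad T_i=1+U_i=F+\beta_i,\qquad D=T_1T_2-F .
\]
Then $t_i=T_i/\sqrt F$ and $y_i=\beta_iU_i/F$. In the table, the total weight leaving state $i$ and the total weight entering it both equal $T_i$. Let $\P$ be the law of the Markov chain that, in state $i$, chooses each available letter with probability its weight divided by $T_i$. Its blocks are i.i.d., their lengths have exponential tails, and the weight of a letter is its expected number of occurrences in a block.

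Independently, let $r\geq0$ have probabilities proportional to $(U_3/T_3)^r$. A wood in $\cS(n;B)$ has $2n+1-\sum B_i$ letters $\lf$ and $n-B_j-B_k$ letters $\lu_i$, except that $r$ letters $\lu_3$ are missing. Its probability is therefore a constant times
\begin{equation}\label{eq:weight}
\left(\frac{F^2U_1U_2U_3}{(T_1T_2T_3)^2}\right)^{n}\ \prod_{i=1}^3\left(\frac{\beta_iT_jT_k}{FU_jU_k}\right)^{B_i}.
\end{equation}

For woods of size $n$ we run the chain with parameter $B(n)/n$, which we still denote by $\beta$. Constants $c,C>0$ are uniform for large $n$, and limiting objects are evaluated at the limiting $\beta$. Let $E_n$ be the event of Lemma~\ref{lem:bij}. By \eqref{eq:weight}, $\P_n=\P[\,\cdot\mid E_n]$ is the uniform law on $\cS(n;B(n))$.

\begin{lemma}\label{lem:cov}
Under $\P$, the increments of $S$ are centered, with variances $\sigma_L^2=2F^2/D$ and $\sigma_R^2=2F/D$. Their correlation is $-\cos\omega$, with $\gamma$ given by \eqref{eq:gamma}.
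\end{lemma}

\begin{proof}
The means vanish because $U_i+\beta_j+\beta_k=1$. Define functions of the state by
\begin{equation}\label{eq:g}
(g^L_1,g^L_2,g^L_3)=\Big(1-\frac{FT_2}D,\,-\frac FD,\,0\Big),\qquad
(g^R_1,g^R_2,g^R_3)=\Big(\frac FD,\,\frac{T_1}D,\,0\Big).
\end{equation}
Using $D=FU_1+T_1\beta_2=U_1T_2+\beta_2$, one checks in each state that $L+g^L$ and $R+g^R$ are martingales, letter by letter. The covariance over a block is thus the weighted sum, over letters, of the product of the two martingale increments. By stationarity this equals the weighted sum of $\Delta L\,\Delta R+\Delta L\,g^R+\Delta R\,g^L$, with $g^L,g^R$ evaluated at the new state. The result is
\[
\big(T_1T_2T_3-F(T_1+T_2+T_3)\big)/D .
\]
The same computation gives the variances. The correlation is not $-1$, since the increments $(-1,1)$ and $(1,0)$ both occur.
\end{proof}

\begin{proposition}\label{prop:cond}
The following hold for large $n$.
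\begin{enumerate}
\item[(i)] $\P[E_n]\ge n^{-C}$.
\item[(ii)] If $1\le m\le n/4$ and the event $A$ is determined by $G_{m+1},\dots,G_{n+1-m}$, then $\P_n[A]\le C(n/m)^C\,\P[A]$.
\item[(iii)] Under $\P_n$, the path $n^{-1/2}S_{\lfloor nt\rfloor}$, with its coordinates divided by $\sigma_L$ and $\sigma_R$, converges in law to the Brownian excursion in the quadrant with correlation $-\cos\omega$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app}. By (i) and Chernoff's bound, the following \emph{regularity event} has $\P_n$-probability tending to one: $r+1$ and all block lengths are at most $\log^2n$, and in every run of $k\ge n^{1/8}$ blocks, each letter occurs $k(\text{weight}+o(1))$ times.

\begin{proof}[Proof of Corollary~\ref{cor:uniform}, given Theorem~\ref{thm:main}]
It suffices to show that $B_i/n$ converges in probability to the stated value. This is clear in (b) when $F=2$. Otherwise run the chain with three equal parameters: $1/3$ in (a), and $\sum B_i/3n$ in (b). By \eqref{eq:weight}, all woods in the given family have the same probability. In (a) this is because \eqref{eq:weight} equals $(3/16)^{3n-\sum B_i}$, and $3n-\sum B_i$ is the number of inner edges.

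The family contains a class $\cS(n;B)$ with $B_i=n\beta_i+O(1)$. This class has at least polynomially small probability by Proposition~\ref{prop:cond}(i), since changing $\beta$ by $O(1/n)$ changes \eqref{eq:weight} by a bounded factor. On the other hand, the event $|B_i-n\beta_i|>\eps n$ is exponentially unlikely. Finally, when the $\beta_i$ are equal, \eqref{eq:gamma} reads $\cos\omega=3e_1-4e_1^3$, so $\omega=\pi-3\arccos e_1$.
\end{proof}

\section{Peano curves and a skew equation}\label{sec:cont}

Let $\eta'$ be the Peano curve of angle $0$, with excursion $\scZ=(\scL,\scR)$. For $q\in[0,1]$ consider the equation
\begin{equation}\label{eq:SDE}
d\xi=\1_{\{\xi>0\}}\,d\scL-\1_{\{\xi\le0\}}\,d\scR+(2q-1)\,d\ell,
\end{equation}
where $\ell$ is the symmetric local time of $\xi$ at zero. We also consider it with a correlated Brownian motion in place of the excursion. We use the following known results.

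\begin{proposition}\label{prop:cont}
\leavevmode
\begin{enumerate}
\item[(a)] Equation \eqref{eq:SDE} has a pathwise unique strong solution. When it is driven by Brownian motion, $\xi$ is a skew Brownian motion of parameter $q$.
\item[(b)] Let $\rho=q/(1-q)$. Define $\theta\in[-\pi/2,\pi/2]$ by
\begin{equation}\label{eq:ptheta}
\rho=\frac{\sin\psi}{\sin(\psi+\omega)},\qquad\psi=\lambda\Big(\theta+\frac\pi2\Big).
\end{equation}
Fix $t\in(0,1)$, and start $\xi$ from $0$ at time $t$. For almost every $u>t$, we have $\xi_u>0$ if and only if $\eta'(u)$ is on the right of the flow line of angle $\theta$ from $\eta'(t)$. The local time on $[t,u]$ is the quantum length of the part of this flow line in $\eta'[t,u]$, multiplied by
\begin{equation}\label{eq:clength}
\frac{\cos(\lambda\theta)}{\sin(\omega/2)}=\frac{1+\rho}{|1-\rho e^{\ii\omega}|}.
\end{equation}
\item[(c)] For $\theta\le\theta'\le\theta+2\pi$, the sector between the flow lines of angles $\theta$ and $\theta'$ from a $\mu$-typical point has expected area $(\theta'-\theta)/2\pi$.
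\end{enumerate}
\end{proposition}

Part (a) is from \cite[Theorem 1.7 and Section 2]{Borga}. The correspondence in (b) is from \cite[Propositions 3.2--3.4]{GHS} and \cite[Theorem 1.17 and its proof]{Borga}. The two formulas are \cite[Theorems 1.1 and 1.2]{ASY}, where $p=1-q$. The length identity is stated there on the quantum cone. It is local, and passes to the sphere by absolute continuity on compact subintervals of $(0,1)$, as in \cite{LSW,Borga}. For $q\in\{0,1\}$ the flow line is a boundary of the past of $\eta'$, and (b) is Skorokhod's reflection formula. Part (c) follows from the invariance of imaginary geometry under a shift of all angles; see \cite[Proposition 1.14]{BHSY}.

The time reversal of $\eta'$ is the Peano curve of angle $\pi$. So (b) has a backward version, with $\theta\in[\pi/2,3\pi/2]$.

\section{Joint convergence to three Peano curves}\label{sec:joint}

In Sections~\ref{sec:cycle}--\ref{sec:coal} we work under $\P$ with an infinite sequence of blocks. We let $\xi$ be any one of the six particles, and write $\P_x$ when it starts at $x$. We show that $\xi$ converges to a solution of \eqref{eq:SDE}, which identifies the order and heights of typical corners. We then prove that particles coalesce, which controls all the other corners.

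\subsection{A decomposition into cycles}\label{sec:cycle}

By (P1), a close step $k$ ends with $|\xi_k|\le3|G_k|$. Considering the first and last close steps, we obtain
\begin{equation}\label{eq:osc}
|\xi_k-\xi_0|\le C\max_{j\le k}\big(|G_j|+|S_j-S_0|\big).
\end{equation}
Let $\tau_o=\min\{k\ge1:\xi_k=o\}$. Let $A$ be the sum of $|G_k|$ over the close steps $k\le\tau_o$.

\begin{lemma}\label{lem:cycle}
For every $p$, $\sup_x\E_x[A^p]<\infty$. Moreover, $\E_x[\tau_o^{1/3}]\le C(1+|x|)^{2/3}$.
\end{lemma}

\begin{proof}
Until the first close step, $\xi$ follows a centered walk with exponential tails and does not change sign. Such a walk, killed on leaving a half-line, visits $y$ at most $C(1+|y|)$ times in expectation, whatever its starting point. From $x$, it survives $m$ steps with probability at most $C(1+|x|)/\sqrt m$. For these standard bounds see \cite[Chapters 4 and 5]{LL}. Hence the block of the first close step has length at least $u$ with probability at most
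\[
\sum_yC(1+|y|)\,\P\big[|G|\ge\max(u,|y|)\big]\le Ce^{-cu}.
\]
This bound holds for each successive close step, given the history up to the previous one.

So, with conditional probability at least $1/2$, a close step leaves the particle in a fixed bounded interval. By (P2), it then reaches $o$ in boundedly many steps with probability at least $c$. The number of close steps up to $\tau_o$ therefore has an exponential tail, uniformly in $x$. The first claim follows from the Cauchy--Schwarz inequality. For the second, the time from a position $y$ to the next close step has $1/3$-moment at most $C(1+|y|)^{2/3}$. We sum these bounds using the subadditivity of $u\mapsto u^{1/3}$.
\end{proof}

Write $\xi^\pm=\max(\pm\xi,0)$ and define the martingales
\[
M^+_k=\sum_{j\le k}\1_{\{\xi_{j-1}>0\}}\Delta L_j,\qquad M^-_k=\sum_{j\le k}\1_{\{\xi_{j-1}\le0\}}\Delta R_j ,
\]
where the increments are now those of whole blocks. The process $\xi^\pm-M^\pm$ changes only at close steps, by at most $C|G_j|$. Let $\alpha_\pm$ be its mean change over a cycle from $o$ to $o$, and let $\alpha$ be the mean number of edges traversed in a cycle. By Lemma~\ref{lem:cycle}, these means are finite and continuous in $\beta$. Let $\nu_k$ count the visits to $o$, and $\Lambda_k$ the edges traversed, in the first $k$ steps.

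\begin{lemma}\label{lem:moments}
We have $\alpha>0$, $\alpha_\pm\ge0$ and $\alpha_++\alpha_->0$. For every $p$, uniformly in the starting point,
\begin{equation}\label{eq:moments}
\|\nu_k\|_p+\|\Lambda_k\|_p\le C_p\sqrt k .
\end{equation}
\end{lemma}

\begin{proof}
Property (P2) gives $\alpha>0$. Optional stopping at $k\wedge\tau_o$ gives
\[
\alpha_\pm=\lim_{k\to\infty}\E_o[\xi^\pm_k;\,\tau_o>k],\qquad \lim_{k\to\infty}\E_x[\,|\xi_k|;\,\tau_o>k]\ge|x|-C .
\]
By (P3), the chain can go from $o$ to some $x$ with $|x|>C$ before returning. Hence $\alpha_++\alpha_->0$.

By Lemma~\ref{lem:cycle}, it suffices to prove \eqref{eq:moments} starting from $o$. The change of $|\xi|-M^+-M^-$ over $j$ cycles is a sum of i.i.d.\ terms with positive mean and all moments. It exceeds $cj$ except with probability $O(j^{-p})$, for every $p$. If $\nu_k\ge j$, this change equals $-M^+-M^-$ at some time up to $k$. Burkholder's inequality gives $\P_o[\nu_k\ge j]\le C_p(\sqrt k/j)^p$ for every $p$. Finally, $\Lambda_k$ is at most the sum of the variables $A$ of the first $\nu_k+1$ cycles.
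\end{proof}

\subsection{Joint convergence of the walk and a flow line}

Put
\[
\hat\xi=\frac{\xi^+}{\sigma_L}-\frac{\xi^-}{\sigma_R},\qquad \hat\alpha=\frac{\alpha_+}{\sigma_L}+\frac{\alpha_-}{\sigma_R},\qquad q=\frac{\alpha_+}{\sigma_L\hat\alpha}.
\]

\begin{proposition}\label{prop:flow}
Let $m,n\to\infty$, and suppose that $\xi_0/\sqrt m$ converges. Rescale time by $m$ and space by $\sqrt m$. Jointly with the convergence of the normalized increments of $S$ to a Brownian motion $(\scL,\scR)$, the triple $(\hat\xi,\nu,\Lambda)$ converges in law to $(\xi,\ell/\hat\alpha,\alpha\ell/\hat\alpha)$, where $\xi$ solves \eqref{eq:SDE}.
\end{proposition}

\begin{proof}
The law of large numbers for cycles and \eqref{eq:moments} give
\begin{equation}\label{eq:tanaka}
\xi^\pm_k=\xi_0^\pm+M^\pm_k+\alpha_\pm\nu_k+o(\sqrt m),\qquad\Lambda_k=\alpha\nu_k+o(\sqrt m)
\end{equation}
in probability, uniformly for $k=O(m)$. The martingale $M^+/\sigma_L+M^-/\sigma_R$ has increments of conditional variance one, so it converges to a Brownian motion. Since $\nu$ increases only at visits to $o$, Skorokhod's lemma shows that $(|\hat\xi|,\hat\alpha\nu)$ converges to a reflected Brownian motion and its reflection term $\ell$. By \eqref{eq:tanaka}, $\hat\xi$ is tight as well, with continuous limits.

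In any subsequential limit, $(\scL,\scR)$ is a Brownian motion in the joint filtration, and $\xi$ spends zero time at $0$. We can therefore approximate the indicators in $M^\pm$ by continuous functions, with a small error in $L^2$, and pass to the limit in \eqref{eq:tanaka}. This gives
\[
d\xi^+=\1_{\{\xi>0\}}d\scL+q\,d\ell,\qquad d\xi^-=\1_{\{\xi\le0\}}d\scR+(1-q)\,d\ell .
\]
Thus $\xi$ solves \eqref{eq:SDE}, and Proposition~\ref{prop:cont}(a) identifies the limit.
\end{proof}

Through Proposition~\ref{prop:cont}(b) or its backward version, each of the six trees $\cT$ now has an angle $\theta(\cT)$. It also has a constant $s(\cT)>0$, namely $\alpha/\hat\alpha$ times the factor \eqref{eq:clength}. This constant converts quantum length into a number of edges, in units of $\sqrt n$.

\begin{proposition}\label{prop:constants}
We have $\theta(\cT_3^*)-\theta(\cT_1)=\pi-\Theta_2$, $s(\cT_1)=s_1$ and $s(\cT_3^*)=F^{3/2}s_3$.
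\end{proposition}

\begin{proof}
For these two trees we can follow the particle letter by letter, since it traverses one edge each time a quadrangle covers it. Let $d$ be the number of white frontier vertices from the particle to the nearer end of the active edge, both included. With the functions \eqref{eq:g}, set $(\Psi^+,\Psi^-)=(d+g^L,0)$ if the particle is at or above the head, and $(\Psi^+,\Psi^-)=(0,d+g^R)$ otherwise. At integer times, $\Psi^\pm=\xi^\pm+O(1)$.

The increments of $(\Psi^+,\Psi^-)$ are those of the martingales $L+g^L$ and $R+g^R$, on the corresponding side. The only exceptions are the following additional terms.
\[
\begin{array}{l|c||l|c}
\multicolumn{2}{c||}{\cT_1}&\multicolumn{2}{c}{\cT_3^*}\\\hline
\text{passed by }\lv&(-g^L_1,\,1+g^R_1)&\text{passed by }\lf&(-g^L_2,\,g^R_2)\\
\text{moved by }\lu_1,\lb_3&(0,1)&\text{moved by }\lu_2,\lb_3&(0,0)\\
\text{moved by }\lb_2&(1+g^L_2,\,-g^R_2)&\text{moved by }\lu_1&(g^L_1,\,-g^R_1)
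\end{array}
\]
Comparing with \eqref{eq:tanaka}, we see that $(\alpha_+,\alpha_-)/\alpha$ is the mean additional term per edge traversed.

For $\cT_1$, successive moves are of types $\lu_1,\lb_3,\lb_2$ independently, with probabilities $U_1,\beta_3,\beta_2$. Exactly the moves $\lb_2$ are followed by a passing. Hence
\[
\frac{(\alpha_+,\alpha_-)}\alpha=\Big(\beta_2(1+g^L_2-g^L_1),\ 1+\beta_2(g^R_1-g^R_2)\Big)=\frac FD\big(\beta_2U_2,\ 1-\beta_3\big).
\]
For $\cT_3^*$, passings and moves alternate. After each passing the state is $2$ and the particle is at the tail, so the types of the moves are i.i.d. In the stationary two-sided word, each black vertex is passed by one $\lf$ and later covered by one of $\lu_1,\lu_2,\lb_3$. Each of these three letters covers exactly one black vertex. Comparing frequencies, a move has type $\lu_1$ with probability $U_1/F$. Hence
\[
\frac{(\alpha_+,\alpha_-)}\alpha=\Big(-g^L_2+\frac{U_1}Fg^L_1,\ g^R_2-\frac{U_1}Fg^R_1\Big)=\frac1D\Big(1-\beta_1+\frac{\beta_1U_1T_2}F,\ 1\Big).
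\]

Since $\sigma_L=\sqrt F\sigma_R$, the values of $\rho=q/(1-q)$ for the two trees are
\[
\rho_1=y_2/e_3,\qquad\rho_3=e_1+t_2y_1 .
\]
Put $\delta=t_1t_2-1=D/F$. Equation \eqref{eq:gamma} can be written $2\cos\omega=\rho_3+e_2+t_1y_2$. Substituting $t_i=e_j+e_k$ and $y_i=1-t_ie_i$ gives
\begin{align*}
\rho_3-\rho_1&=\frac{\delta(1-e_1e_3)}{e_3},&1-2\rho_1\cos\omega+\rho_1\rho_3&=\frac{\delta e_2(1+y_2)}{e_3},\\
|1-\rho_1e^{\ii\omega}|^2&=\frac{\delta(e_2e_3-y_2y_3)}{e_3^2},&|1-\rho_3e^{\ii\omega}|^2&=\delta(e_1e_2-y_1y_2).
\end{align*}
Here $F(1-e_1e_3)=1-\beta_2-\beta_1\beta_3>0$, so $\rho_3>\rho_1$.

By \eqref{eq:ptheta}, $\psi=\arg(1-\rho e^{-\ii\omega})$. Thus $\phi=\lambda(\theta(\cT_3^*)-\theta(\cT_1))$ lies in $(0,\lambda\pi)$ and is the argument of $(1-\rho_3e^{-\ii\omega})(1-\rho_1e^{\ii\omega})$. It follows that
\[
\frac{\sin(\phi+\omega)}{\sin\phi}=\frac{1-2\rho_1\cos\omega+\rho_1\rho_3}{\rho_3-\rho_1}=\frac{e_2(1+y_2)}{1-e_1e_3}.
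\]
The left side is strictly decreasing in $\phi$, and $\omega=\pi-\lambda\pi$. So $\phi=\lambda(\pi-\Theta_2)$ by \eqref{eq:angles}. Finally, \eqref{eq:clength} gives
\[
s(\cT)=\frac{\sigma_R\,\alpha}{\alpha_-\,|1-\rho e^{\ii\omega}|},
\]
and the identities above yield the two stated values.
\end{proof}

\subsection{Coalescence}\label{sec:coal}

\begin{lemma}\label{lem:merge}
For every $d\ge1$, two particles of the same tree that start in $[-d,d]$ merge within $Cd^2$ steps with probability at least $c$.
\end{lemma}

\begin{proof}
Exchanging up and down if necessary, assume that the limiting $q$ is less than $1$. Start the particles at $o$ and $o+d$. Run them for $d^2$ steps, and then until the lower one is at $o$. Let $\zeta$ be the total time and $d'$ the new gap. Lemma~\ref{lem:cycle} and \eqref{eq:osc} give, for $K\ge1$,
\begin{equation}\label{eq:tails}
\P[\zeta>Kd^2]+\P[d'>Kd]\le CK^{-1/3}.
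\end{equation}

Let $d,n\to\infty$. By Proposition~\ref{prop:flow}, the particles converge jointly to solutions $\xi\le\xi'$ of \eqref{eq:SDE} with $\xi_0=0<\xi'_0$. Since $\nu$ converges to a multiple of local time, $\zeta/d^2$ converges to the first zero $\zeta_*$ of $\xi$ after time $1$. So $d'/d$ converges in law to $W=\xi'_{\zeta_*}/\xi'_0$.

With $\varphi(x)=(1-q)x^+-qx^-$, the process $\varphi(\xi')-\varphi(\xi)$ is a nonnegative martingale. Hence $\E W\le1$. If $W$ were almost surely $1$, this martingale would be constant up to time $\zeta_*$. But it has positive quadratic variation while $\xi<0<\xi'$, which happens with positive probability. Therefore $\E W^{1/4}<1$. By \eqref{eq:tails}, there is $d_0$ such that, for $d\ge d_0$ and large $n$,
\[
\E[(d')^{1/4}]\le(1-c)d^{1/4},\qquad\E[\zeta^{1/8}]\le Cd^{1/4}.
\]
Repeat this procedure until the gap is less than $d_0$. By subadditivity, the total time has $1/8$-moment at most $Cd^{1/4}$. So with probability at least $1/2$ it is at most $Cd^2$. Property (P2) then merges the particles with probability at least $c$.

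For general starting points, first wait until the lower particle reaches $o$. By Lemma~\ref{lem:cycle} and \eqref{eq:osc}, with probability at least $1/2$ this takes time $O(d^2)$ and leaves a gap $O(d)$.
\end{proof}

Call the sign $+$ \emph{favored} if the limiting $q$ is at least $1/2$, and the sign $-$ otherwise. Say that a time $j\ge1$ has \emph{joined} $\xi$ once two things have happened: $\xi_j$ has the favored sign, and the particle started from the active edge at time $j$ has merged with $\xi$. Let $V(m)$ be the number of edges that $\xi$ traverses until $m$ times have joined it.

\begin{lemma}\label{lem:mass}
For every $p$ and all large $m$, $\|V(m)\|_p\le C_p\sqrt m$, uniformly in the starting point.
\end{lemma}

\begin{proof}
Start at $o$, and let $K\ge1$. By Proposition~\ref{prop:flow}, for each $j\in(Km,2Km]$, with probability at least $c$ the position $\xi_j$ has the favored sign and $|\xi_j|\le\sqrt{Km}$. By Lemma~\ref{lem:merge}, $j$ joins $\xi$ by time $CKm$ with probability at least $c'$, where $c'$ does not depend on $K$. The number of such $j$ that join is at most $Km$ and has mean at least $c'Km$. Taking $K=\lceil2/c'\rceil$, it is at least $m$ with probability at least $c'/2$.

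Repeat this trial, each time waiting for $\xi$ to return to $o$. The number of trials needed has a geometric tail. By \eqref{eq:moments} and Lemma~\ref{lem:cycle}, the number of edges traversed in one trial and one wait has every $L^p$ norm $O(\sqrt m)$.
\end{proof}

\subsection{From infinite to finite volume}

We now work under $\P_n$. Fix $p\ge16$ so large that, by Proposition~\ref{prop:cond}(ii),
\begin{equation}\label{eq:Lp}
\|Y\|_{L^p(\P_n)}\le C(n/m)^{1/8}\,\|Y\|_{L^p(\P)}
\end{equation}
whenever $Y$ is determined by $G_{m+1},\dots,G_{n+1-m}$.

Consider a particle started at least $m$ blocks away from both ends of the word. Let $\Lambda^{\rm end}_m$ count the edges that it traverses in the last $m$ blocks that it reads, excluding the very last. Split these blocks into dyadic groups according to their distance from the end, and apply \eqref{eq:moments} and \eqref{eq:Lp} to each group. This gives
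\begin{equation}\label{eq:end}
\|\Lambda^{\rm end}_m\|_{L^p(\P_n)}\le C\sum_{2^j\le m}(n/2^j)^{1/8}\,2^{j/2}\le Cn^{1/8}m^{3/8}.
\end{equation}

A one-sided modulus of continuity will suffice for the contour functions.

\begin{lemma}\label{lem:modulus}
Let $H$ be one of the six sequences $L^i,R^i$. Possibly after reversing its order, for every $\eps>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\P_n\Big[\max_{k\le l\le k+\delta n}(H_k-H_l)>\eps\sqrt n\Big]=0 .
\]
\end{lemma}

\begin{proof}
Use the particles of the tree whose heights are $H$. By Lemma~\ref{lem:side}, the times that join the particle of a corner $\fc$ give corners that all lie on one side of $\fc$ in the contour order. This side does not depend on $\fc$. Order $H$ so that it is the later side.

Let $V_\fc(m)$ count the edges traversed by the particle of $\fc$ until $m$ times have joined it or the word ends. We omit the block of $\fc$ and the last block from this count. If $\fc$ has index $k$, then on the regularity event
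\begin{equation}\label{eq:drop}
H_k-H_l\le V_\fc(m)+3\log^2n\qquad\text{for }k\le l\le k+m .
\end{equation}
If the word ends first, this holds because the right side bounds $H_k$. Otherwise, consider the subtree rooted at the particle's location when the $m$th time joins. It contains $\fc$ and $m$ later corners. Its corners form an interval of the contour, so it contains those with indices $k,\dots,k+m$. None of these is lower than the root of the subtree, which proves \eqref{eq:drop}.

Let $m\in[n^{1/4},2\delta n]$ be a power of two. Choose $c_0>0$ so that, on the regularity event, at most $m/8$ corners lie at $a_3$ or in the first or last $c_0m$ blocks. For any other block $G$, Lemma~\ref{lem:mass}, \eqref{eq:Lp} and the argument for \eqref{eq:end} give
\[
\E_n\sum_{\fc\in G}V_\fc(m)^p\le C\big(n^{1/8}m^{3/8}\big)^p .
\]
Here we used that the bounds under $\P$ are uniform in the starting point, and so hold conditionally on $G$. The expected number of these corners with $V_\fc(m)>(nm)^{1/4}$ is thus at most $Cn(m/n)^{p/8}$. Their number exceeds $m/8$ with probability at most $Cm/n$.

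Call $k$ \emph{$m$-good} if $H_k-H_l\le2(nm)^{1/4}$ for all $l\in[k,k+m]$. Summing over $m$, with probability at least $1-C\delta-o(1)$ the following holds: for every power of two $m\in[n^{1/4},2\delta n]$, at most $m/4$ indices are not $m$-good.

Let $m_0<m_1<\cdots$ be these scales. Given $k$, let $k_0\geq k$ be the first $m_0$-good index, and let $k_{j+1}\ge k_j$ be the first $m_{j+1}$-good index. Then $k_0\le k+m_0$ and $k_{j+1}\le k_j+m_j$. If we reach the end of the contour, we stop. The intervals $[k,k+m_0]$ and $[k_j,k_j+m_j]$ cover all indices from $k$ to $k+\delta n$. Since $H$ has steps of size at most one,
\[
H_k-H_l\le m_0+\sum_j2(nm_j)^{1/4}\le2n^{1/4}+C\delta^{1/4}\sqrt n\qquad\text{for }k\le l\le k+\delta n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:embed}]
By Proposition~\ref{prop:cond}(iii), we may couple the woods with the continuum objects so that the rescaled walk converges to $\scZ$. All limits below are in probability. For fixed $t\in(0,1)$, let $\fc(t)$ be the active edge at time $\lfloor nt\rfloor$. Put $\theta_i=\theta(\cT_i)$ for now. We identify these angles in Step 4.

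\emph{Step 1: typical corners.} Restrict to the time interval $[\eps n,(1-\eps)n]$ the increments of $S$, the six particles of $\fc(t)$, and their edge counts. Under $\P$, these converge jointly by Proposition~\ref{prop:flow}, and in the limit all are measurable functions of the Brownian increments. By Proposition~\ref{prop:cond}(ii), they are tight under $\P_n$, and every subsequential limit is absolutely continuous with respect to the limit under $\P$. So they converge to the same functions of $\scZ$.

Let $\eps\to0$, and use \eqref{eq:end} and Proposition~\ref{prop:cont}(b). The height of $\fc(t)$ in a tree $\cT$, divided by $s(\cT)\sqrt n$, converges to the quantum length of the flow line of angle $\theta(\cT)$ from $\eta'(t)$.

\emph{Step 2: dual trees have opposite angles.} Fix $t<t'$. One of $\cT_i,\cT_i^*$ is forward and the other is backward. By Lemma~\ref{lem:side}, the order of $\fc(t)$ and $\fc(t')$ in the contour of $\cT_i$ can be read from the forward particle of $\fc(t)$. It can also be read from the backward particle of $\fc(t')$. The limits of these particles are almost surely nonzero at the relevant times. Hence the Peano curves of angles $\theta(\cT_i)+\pi/2$ and $\theta(\cT_i^*)-\pi/2$ visit $\eta'(t)$ and $\eta'(t')$ in the same order, almost surely. This holds for all $t<t'$, so Proposition~\ref{prop:cont}(c) gives $\theta(\cT_i^*)=\theta_i+\pi$ modulo $2\pi$. Call the common curve $\eta^i$.

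\emph{Step 3: uniform convergence.} Let $\tau^i(t)$ be the time at which $\eta^i$ visits $\eta'(t)$. It is the $\mu$-area on the right of the curve formed by the flow lines of angles $\theta_i+\pi$ and $\theta_i$ from $\eta'(t)$. On the regularity event, the corners are asymptotically evenly spread over the blocks. So Lemma~\ref{lem:side} and Step 1 show that the index of $\fc(t)$ in the contour of $\cT_i$, divided by $N$, converges to $\tau^i(t)$. By Step 1, the values of
\[
\Big(\frac{L^i}{s(\cT_i^*)\sqrt n},\ \frac{R^i}{s(\cT_i)\sqrt n}\Big)
\]
at that index converge to $\scZ^i_{\tau^i(t)}$.

The times $\tau^i(t)$ with $t$ rational are dense in $[0,1]$, because $\eta^i$ covers an open set in every time interval and $\eta'$ is continuous and onto. Convergence at the indices $0$ and $N$ is trivial. Given $\delta>0$, we can therefore choose finitely many indices at which convergence holds and whose gaps are at most $\delta n$ with high probability. Lemma~\ref{lem:modulus} bounds the height at any other index from above by the height at one neighboring chosen index, and from below by the height at the other. Since $\scZ^i$ is continuous, the convergence is uniform. It holds in probability, hence jointly in $i$.

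\emph{Step 4: the embedding and the constants.} A uniform inner vertex is the white end of the active edge at a uniform time in $\{1,\dots,n\}$. Let $v$ be the white end of $\fc(t)$. The curve formed by its paths in $\cT_3$ and $\cT_1$ has the region counted by $x_2(v)$ on its right. The curve formed by its paths in $\cT_3$ and $\cT_2$ has the region counted by $x_1(v)$ on its left. Inner faces correspond to letters $\lf$, which are evenly spread. By Lemma~\ref{lem:side} and Step 1, $x_2(v)$ and $x_1(v)$ converge to the areas of the sectors from $\theta_3$ to $\theta_1+2\pi$ and from $\theta_2$ to $\theta_3$ at $\eta'(t)$. Also $x_3=1-x_1-x_2$. For uniform $v$, Proposition~\ref{prop:cont}(c) gives
\[
2\pi\,\E\big[x(v)\big]\longrightarrow\big(\theta_3-\theta_2,\ \theta_1+2\pi-\theta_3,\ \theta_2-\theta_1\big).
\]

The three angle differences are thus determined by the random wood itself, and do not depend on which color we made transversal. The same is true of the six constants $s(\cT)$, by Step 3. Step 2 and Proposition~\ref{prop:constants} give
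\[
\theta_1+2\pi-\theta_3=\Theta_2,\qquad s(\cT_1)=s_1,\qquad s(\cT_3^*)=F^{3/2}s_3 .
\]
Permuting the colors cyclically gives the other two angles and the other four constants. In particular $\sum\Theta_i=2\pi$. Both theorems follow.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:cond}}\label{app}

We may pass to a subsequence along which each $B_i(n)$ is constant or tends to infinity. We show that the two ends of the walk move away from the axes, in the manner of the usual separation lemmas, and then apply a local limit theorem in between.

\subsection*{The ends}
Let $\tau=\min\{k\ge1:S_k\notin\cK\}$. For a power of two $a\ge2$, let $\zeta_a$ be the first positive time at which both coordinates are at least $a$. Put $\zeta_1=0$ and $u(a)=\P[\zeta_a<\tau]$. Extend $u$ to real arguments by rounding down to a power of two. The increments $(-1,1)$, $(\pm1,0)$, $(0,-1)$ and $(0,0)$ have probability at least $c$. Together with the invariance principle, this gives
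\begin{equation}\label{eq:double}
u(2a)\ge c\,u(a).
\end{equation}

On $\{\zeta_a<\tau\}$, call the walk between $\zeta_a$ and $\zeta_{2a}\wedge\tau$ the \emph{piece at scale $a$}. During this piece, the walk has probability at least $c$ of leaving $\cK$ in any $Ca^2$ further steps. By Chernoff's bound, the conditional probability that the piece lasts more than $Ka^2$ steps or has diameter more than $Ka$ is at most $Ce^{-cK}$. The starting point $S_0$ has an exponential tail as well. For a power of two $b$, apply this at each scale $a<b$ with $K\sqrt{b/a}$ in place of $K$. Since $u(a)\le(b/a)^Cu(b)$, summing over $a$ gives
\begin{equation}\label{eq:sep}
\P\Big[\zeta_b\wedge\tau>Kb^2\ \text{ or }\max_{k\le\zeta_b\wedge\tau}|S_k|>Kb\Big]\le Ce^{-cK}u(b)\qquad(K\ge1).
\end{equation}
In particular, $\P[\tau>m]\le Cu(\sqrt m)$.

Let $X^i_k$ be the number of letters $\lb_i$ in the first $k$ blocks, minus $k\beta_i$. Its increments are centered, with variance at most $C\beta_i$. We claim that
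\begin{equation}\label{eq:count}
\E\big[\,|X^i_{\zeta_b}|;\ \zeta_b<\tau\big]\le Cb\sqrt{\beta_i}\,u(b).
\end{equation}
The probability $\chi(x)$ of reaching $[b,\infty)^2$ from $x$ before leaving $\cK$ is increasing in each coordinate of $x$. Hence $u(b)\ge u(a')\chi(x)$ whenever $a'$ is a power of two with $|x|\le a'\le b$. By \eqref{eq:double},
\[
\chi(x)\le C(1+|x|/a)^C\,u(b)/u(a)\qquad\text{for all }x\in\cK\text{ and }a\le b .
\]
By Wald's identity, the increment of $X^i$ over the piece at scale $a$ has conditional second moment at most $Ca^2\beta_i$. Apply the bound on $\chi$ at time $\zeta_{2a}$, then the Cauchy--Schwarz inequality and \eqref{eq:sep} at scale $2a$. This shows that the piece contributes at most $Ca\sqrt{\beta_i}\,u(b)$ to \eqref{eq:count}. Summing over $a$ proves the claim.

All these estimates also hold for the reversed walk started from $(0,2)$. We write $\tilde u$ for its analogue of $u$.

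\subsection*{The middle}
Attach to each block its increment and its three numbers of letters $\lb_i$. For each $i$ there is a block, of probability at least $c\beta_i$, that contains one $\lb_i$ and no other letter $\lb_j$. Together with the increments listed above, this bounds the modulus of the characteristic function at $(\vartheta,\vartheta_1,\vartheta_2,\vartheta_3)\in[-\pi,\pi]^5$ by
\[
\exp\Big(-c|\vartheta|^2-c\sum_i\beta_i\vartheta_i^2\Big).
\]
By Fourier inversion, the sum over $m$ blocks takes any given value with probability at most $C\pi_m$, where
\[
\pi_m=m^{-1}\prod_i(1+m\beta_i)^{-1/2}.
\]

The same bound and dominated convergence give a local limit theorem for $m\asymp n$. In it, the $i$th count is Gaussian on the scale $\sqrt{B_i}$ if $B_i\to\infty$, and is an independent Poisson variable if $B_i$ is constant. Call a value \emph{central} if its first two coordinates are $O(\sqrt n)$ and its $i$th count is a nonnegative integer within $O(\sqrt{B_i})$ of its mean. A central value has probability at least $c\pi_n$.

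Conditionally on a central value, the rescaled path of $S$ converges to a Brownian bridge with the covariance of Lemma~\ref{lem:cov}. Indeed, the local limit theorem gives the density of the first or last three quarters of the conditioned path with respect to the unconditioned one. The first two coordinates of a Brownian bridge are again a Brownian bridge, so the conditioning on the counts does not affect the limit.

\subsection*{Conclusion}
Let $b$ be a power of two comparable to $\eps\sqrt n$. By \eqref{eq:sep} and \eqref{eq:count}, there is $K$ such that, with probability at least $u(b)/2$,
\[
\zeta_b<\tau,\qquad\zeta_b\le Kb^2,\qquad|S_{\zeta_b}|\le Kb,\qquad|X^i_{\zeta_b}|\le Kb\sqrt{\beta_i}\quad(i=1,2,3).
\]
The same holds independently at the other end. For small fixed $\eps$, each end uses at most $n/4$ blocks and at most $B_i/2$ letters $\lb_i$. The remaining blocks must then take a central value and join two points at distance at least $b$ from the axes. The corresponding bridge stays in $\cK$ with probability at least $c$. Therefore
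\begin{equation}\label{eq:lower}
\P[E_n]\ge c\,u(\sqrt n)\,\tilde u(\sqrt n)\,\pi_n ,
\end{equation}
which proves (i).

For (ii), note that on $E_n$ the walk stays in $\cK$ for its first $\lfloor m/2\rfloor$ steps and the reversed walk does so for $m$ steps. Given all the other blocks, those with indices in $(m/2,m]$ must have one prescribed sum. Hence
\[
\P[A\cap E_n]\le C\,\P[A]\,u(\sqrt m)\,\tilde u(\sqrt m)\,\pi_m .
\]
Dividing by \eqref{eq:lower} and using \eqref{eq:double} gives (ii).

In the same way, an event $A$ determined by $r$ and the first $n/4$ blocks satisfies
\[
\P_n[A]\le C\,\P[A]/u(\sqrt n)\le C\eps^{-C}\,\P[A]/u(b).
\]
Apply this to \eqref{eq:sep} with $K=\eps^{-1/2}$, and argue likewise at the other end. With $\P_n$-probability tending to one as $\eps\to0$, each end reaches $[b,\infty)^2$ within $O(\eps^{3/2}n)$ steps, while staying within $O(\sqrt{\eps n})$ of the origin. For fixed $\eps$, \eqref{eq:count} shows that the value left for the middle part is central, in the sense of tightness.

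Given the ends, the middle part is a bridge conditioned to stay in $\cK$, with endpoints at distance at least $b$ from the axes. Along subsequences, it therefore converges to a Brownian bridge conditioned to stay in the quadrant. As $\eps\to0$, the duration of this bridge tends to $1$ and its endpoints tend to the corner. Such conditioned bridges converge to the Brownian excursion; see \cite[Section 3]{MS} and \cite{DuW}. This proves (iii).\qed

\end{document}
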